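\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\mbb}{\mathbb}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\cat}{{}^\frown}
\newcommand{\NWD}{\mathrm{NWD}}
\newcommand{\Exh}{\mathrm{Exh}}
\newcommand{\Isum}{\mc{I}_{1/n}}
\DeclareMathOperator{\supp}{supp}

\newtheorem*{claim}{Claim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title[Representations of ideals and Tukey reductions]{Representations of ideals and Tukey reductions of the nowhere dense ideal}
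\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which analytic P-ideals lie Tukey above the ideal $\NWD$ of closed nowhere dense subsets of the Cantor set. The summable ideal does, and by a theorem of Solecki and Todorcevic no density-like ideal does.

We prove two theorems about the ideals in between. (1) An analytic P-ideal $\mc{I}$ fails to be density-like iff $\NWD\le_T\mc{I}\oplus\mc{Z}$, where $\mc{Z}$ is the density zero ideal. (2) An ideal representable in $c_0$ or in the original Tsirelson space $T^*$ lies above $\NWD$ iff it is Tukey equivalent to the summable ideal.

It follows that $c_0\oplus T^*$ represents an ideal strictly between $\NWD$ and the summable ideal, and that there is a tall $F_\sigma$ P-ideal which is not above $\NWD$. We close with some open questions.
\end{abstract}

\maketitle

\section{Introduction}

Recall that a directed order $P$ is {\em Tukey reducible} to a directed order $Q$, in symbols $P\le_TQ$, if there is a map $f\colon P\to Q$ such that
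\[ X\sub P\text{ is unbounded}\ \Longrightarrow\ f[X]\text{ is unbounded}. \]
Such an $f$ is a {\em Tukey map}. Ideals are ordered by inclusion. The summable ideal $\Isum$ is the Tukey largest analytic P-ideal (\cite{To}, \cite{LV}). It also lies above the ideal $\NWD$ of closed nowhere dense subsets of $2^\om$ (\cite{Fr}); this is the order-theoretic counterpart of the fact that additivity of measure implies additivity of category.

Answering a question of Isbell and Fremlin, M\'atrai \cite{Ma} and Solecki and Todorcevic \cite{ST} proved that $\NWD$ is not reducible to the density zero ideal $\mc{Z}$. In fact, by \cite{ST} it is not reducible to any {\em density-like} ideal. These papers left open which analytic P-ideals lie above $\NWD$ (see also the survey \cite{So15}). The known results suggest two possible answers, and hence two \textbf{questions} about an analytic P-ideal $\mc{I}$:
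\begin{itemize}
\item[(A)] If $\NWD\le_T\mc{I}$, must $\mc{I}$ be Tukey equivalent to $\Isum$?
\item[(B)] If $\mc{I}$ is not density-like, must $\NWD\le_T\mc{I}$?
\end{itemize}
We show that both questions have negative answers.

Our approach comes from Borodulin-Nadzieja, Farkas and Plebanek \cite{BFP}. They call an ideal {\em representable} in a Banach space $X$ if it consists of the index sets of the unconditionally convergent subseries of a fixed series in $X$, and they propose to read combinatorial properties of the ideal from the geometry of $X$. Here this works as follows. A Banach space which represents a counterexample to (A) or (B) must have a $c_0$ spreading model. The two classical spaces of this kind are $c_0$ and the original Tsirelson space $T^*$. It turns out that $c_0$ represents no counterexample, $T^*$ represents counterexamples to (B) only, and $c_0\oplus T^*$ represents a counterexample to (A).

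In Section \ref{prelim} we fix notation and collect the known results which we use.

In Section \ref{positive} we prove that $\mc{I}$ is not density-like iff $\NWD\le_T\mc{I}\oplus\mc{Z}$. So, for ideals above $\mc{Z}$, the obstruction found in \cite{ST} is the only one.

In Section \ref{c0} we show that both questions have positive answers for ideals representable in $c_0$, or in a space without $c_0$ spreading models. In Section \ref{tsirelson} we show that (A) has a positive answer for ideals representable in $T^*$.

In Section \ref{sum} we put these results together. If $\mc{T}$ is a Tsirelson ideal defined from $T^*$, then
\[ \NWD\not\le_T\mc{T}\qquad\text{and}\qquad\NWD<_T\mc{Z}\oplus\mc{T}<_T\Isum. \]

We do not obtain a description of all analytic P-ideals above $\NWD$. This and other remaining problems are discussed in Section \ref{questions}.

\section{Preliminaries}\label{prelim}

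Ideals on $\om$ are proper and contain all finite sets. A {\em lower semicontinuous (lsc) submeasure} is a monotone subadditive map $\ph\colon\mc{P}(\om)\to[0,\infty]$ which vanishes at $\emptyset$, is finite on finite sets, and satisfies $\ph(A)=\sup_m\ph(A\cap m)$. By Solecki's theorem \cite{So99}, the analytic P-ideals are exactly the ideals
\[ \Exh(\ph)=\big\{A\sub\om\colon\lim_m\ph(A\setminus m)=0\big\}. \]
We will use two elementary properties:
\begin{gather}
A_n\in\Exh(\ph)\text{ and }\sum_n\ph(A_n)<\infty\ \Longrightarrow\ \bigcup_nA_n\in\Exh(\ph),\label{e:sum}\\
A\in\Exh(\ph)\ \Longrightarrow\ \lim_{\de\to0}\ph\big(\{m\in A\colon\ph(\{m\})<\de\}\big)=0.\label{e:atoms}
\end{gather}
For the second one, note that the set in question has submeasure at most $k\de+\ph(A\setminus k)$ for every $k$.

The ideal $\Isum$ is given by the measure $\mu(A)=\sum_{m\in A}1/(m+1)$, and $\mc{Z}$ is given by the submeasure $\sup_k2^{-k}|A\cap[2^k,2^{k+1})|$. The direct sum $\mc{I}\oplus\mc{J}$ lives on two disjoint copies of $\om$ and is given by the maximum of the two submeasures. As an order it is $\mc{I}\times\mc{J}$, the least Tukey upper bound of $\mc{I}$ and $\mc{J}$.

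\begin{df}[see \cite{ST}, \cite{Ma}, \cite{BFP}]
Call $(a_i)_{i\in\om}$ a {\em $\de$-sequence} if the $a_i$ are pairwise disjoint finite sets with $\ph(a_i)<\de$. The ideal $\Exh(\ph)$ is
\begin{itemize}
\item {\em density-like} if for each $\eps>0$ there is $\de>0$ such that every $\de$-sequence has an infinite subsequence whose union has submeasure $<\eps$;
\item {\em summable-like} if there is $\eps>0$ such that for each $\de>0$ there are $k$ and a $\de$-sequence in which the union of any $k$ terms has submeasure $\ge\eps$.
\end{itemize}
\end{df}

These properties do not depend on the choice of $\ph$ (see \cite{BFP}). We quote the following results.

\begin{thm}\label{known}
Let $\mc{I}$ be an analytic P-ideal.
\begin{itemize}
\item[(a)] {\em (\cite{To}, \cite{LV})} $\mc{I}\le_T\Isum$.
\item[(b)] {\em (\cite{Fr})} $\NWD\le_T\Isum$ and $\mc{Z}\not\le_T\NWD$.
\item[(c)] {\em (\cite{ST})} If $\mc{I}$ is density-like, then $\NWD\not\le_T\mc{I}$.
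\end{itemize}
\end{thm}

The next fact is also known (cf.\ \cite{LV}, \cite{ST}, \cite{Ma}). We include a proof in the form we need.

\begin{fact}\label{top}
$\mc{I}=\Exh(\ph)$ is summable-like iff $\mc{I}\equiv_T\Isum$.
\end{fact}

\begin{proof}
Let $\eps$ witness that $\mc{I}$ is summable-like. For each $n$ choose a $2^{-n}$-sequence $(a^n_E)$, indexed by the finite sets $E\sub\om$, and the corresponding number $k_n$. For $B\in\Isum$ pick $0=m_0<m_1<\dots$ with $\mu(B\setminus m_n)\le2^{-n}/k_n$ for $n\ge1$, and put $f(B)=\bigcup_na^n_{B\cap[m_n,m_{n+1})}\in\mc{I}$. A set $A\in\mc{I}$ includes only finitely many $a^n_E$ for each $n$, and by \eqref{e:atoms} it includes fewer than $k_n$ of them if $n$ is large. Hence $\bigcup\{B\colon f(B)\sub A\}\in\Isum$, and $f$ is a Tukey map.

Now suppose that $\mc{I}$ is not summable-like. Then:
\begin{itemize}
\item[$(*)$] for each $\eps>0$ there is $\de\in(0,\eps)$ such that every sequence of sets $A_i\in\mc{I}$ with $\ph(A_i)<\de$ has, for each $k$, some $k$ terms whose union has submeasure $<\eps$.
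\end{itemize}
Indeed, take $\de<\eps/3$ which works for $\eps/3$ and $\de$-sequences. We may assume that $A_i\to A$ pointwise, so that $\ph(A)\le\de$. Choose finite $a_i\sub A_i\setminus A$ with $\ph(A_i\setminus(A\cup a_i))<\eps/(3k)$. A subsequence of $(a_i)$ is a $\de$-sequence, and $(*)$ follows.

Fix pairwise disjoint finite sets $E_{n,i}$ with $2^{-n}\le\mu(E_{n,i})\le2^{1-n}$, and put $B_x=\bigcup_nE_{n,x(n)}$ for $x\in\om^\om$. Let $f\colon\Isum\to\mc{I}$ be any map, and let $\de_j$ be given by $(*)$ for $2^{-j}$. Since $\om^\om$ is nonmeager and there are only countably many finite sets, we can find nonmeager sets $Y_0\supseteq Y_1\supseteq\dots$ and finite sets $b_0\sub b_1\sub\dots$ such that
\[ \ph(f(B_x)\setminus b_j)<\de_j\ \text{ for }x\in Y_j,\qquad\ph(b_{j+1}\setminus b_j)<\de_j. \]
Each $Y_j$ is somewhere dense, so some coordinate $x(n)$ takes infinitely many values on it. By $(*)$ there is a finite $Y_j'\sub Y_j$ on which $x(n)$ takes $j2^n$ values and such that $\ph(\bigcup_{x\in Y'_j}f(B_x)\setminus b_j)<2^{-j}$. Then $\mu(\bigcup_{x\in Y'_j}B_x)\ge j$. So $\{B_x\colon x\in\bigcup_jY'_j\}$ is unbounded, while its image is bounded by \eqref{e:sum}.
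\end{proof}

Let $X$ be a real Banach space and let $h\colon\om\to X$. For finite $F\sub\om$ write $s_h(F)=\sum_{m\in F}h(m)$. The ideal {\em represented} by $h$ is
\[ \mc{I}^X_h=\Big\{A\sub\om\colon\sum_{m\in A}h(m)\text{ converges unconditionally}\Big\}. \]
As shown in \cite{BFP}, $\mc{I}_h^X=\Exh(\ph_h)$ for the lsc submeasure
\[ \ph_h(A)=\sup\big\{\|s_h(F)\|\colon F\sub A\text{ finite}\big\}. \]
If $X$ contains no copy of $c_0$, then the Bessaga--Pe\l czy\'nski theorem \cite{BP} gives
\begin{equation}\label{e:BP}
A\in\mc{I}^X_h\iff\ph_h(A)<\infty.
\end{equation}

In sequence spaces the unit vectors are $e_1,e_2,\dots$, and $P_E$ is the projection onto the coordinates in $E$. The space $T$ of Figiel and Johnson is the completion of the finitely supported sequences in the norm satisfying
\[ \|y\|=\max\Big\{\|y\|_\infty,\ \frac12\sup\sum_{l=1}^k\|P_{E_l}y\|\Big\}, \]
where the supremum is over all $k$ and all intervals $k\le E_1<\dots<E_k$. Its dual $T^*$ is the original Tsirelson space. Both spaces are reflexive, and the unit vectors form a $1$-unconditional basis in each of them (see \cite{CS}). By duality, if $z_1,\dots,z_k\in T^*$ are supported in intervals $k\le E_1<\dots<E_k$, then
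\begin{equation}\label{e:adm}
\|z_1+\dots+z_k\|\le2\max_l\|z_l\|.
\end{equation}

\begin{exa}\label{exa}
Fix positive numbers $\lambda_m\to0$ such that $\sum\lambda_me_{m+1}$ diverges in $T^*$; they exist because $T^*$ is not isomorphic to $c_0$. Let $\mc{T}$ be the ideal represented by this series. It is a tall $F_\sigma$ P-ideal. Ideals of Tsirelson type go back to Farah \cite{Fa} and Veli\v{c}kovi\'c \cite{Ve}.

As Solecki observed (see \cite{BFP}), $\mc{T}$ is neither summable-like nor density-like. Indeed, by \eqref{e:adm} every $\de$-sequence has $k$ terms whose union has submeasure $<2\de$. On the other hand, for each $\de$ there is a $\de$-sequence of sets of submeasure $\ge\de/2$, and by \eqref{e:BP} every infinite union of its terms has infinite submeasure. M\'atrai \cite{Ma} constructed another ideal which is neither summable-like nor density-like.
\end{exa}

\section{Characterization of density-like ideals}\label{positive}

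The {\em gaps} of a set $s\sub\om$ are the intervals $[m,m')$ where $m<m'$ are consecutive elements of $s$. If $S$ is finite and $p\in S$, then $S[p]$ is the gap of $S$ beginning at $p$, or $[p,\infty)$ if $p=\max S$.

\begin{df}
Let $\mc{F}$ be a family of finite sets which is closed in $\mc{P}(\om)$. A finite set $s$ with $|s|\ge2$ is {\em $\mc{F}$-long} if for every $S\in\mc{F}$ containing $\min s$ there is $p\in S$ such that $p\ge\min s$ and $S[p]$ includes at least $4^{p+1}$ gaps of $s$.
\end{df}

\begin{lem}\label{long}$ $
\begin{itemize}
\item[(a)] Every infinite $M\sub\om$ has an $\mc{F}$-long initial segment.
\item[(b)] Let $S\in\mc{F}$ and let $(s_i)$ be a finite indexed family of $\mc{F}$-long sets with $\min s_i\in S$. Suppose that $|\{i\colon\min s_i\le p\}|\le4^{p+1}$ for every $p$. Then there are pairwise disjoint intervals $J_i$ such that $J_i$ is a gap of $s_i$.
\end{itemize}
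\end{lem}

\begin{proof}
(a): Otherwise, for each $r\ge2$ let $S_r\in\mc{F}$ witness that the set $s_r$ of the first $r$ elements of $M$ is not $\mc{F}$-long. A subsequence of $(S_r)$ converges to some $S\in\mc{F}$, and $\min M\in S$. Put $p=\max S$ and choose $m\in M$ such that $[p,m)$ includes $4^{p+1}$ gaps of $M$. For some $r$ we have $m\in s_r$ and $S_r\cap[0,m]=S$. Then $S_r[p]$ includes $4^{p+1}$ gaps of $s_r$, a contradiction.

(b): Assign to each $i$ a point $p_i\in S$ as in the definition. The intervals $S[p]$ are pairwise disjoint, so we can treat each $p$ separately. At most $4^{p+1}$ indices $i$ have $p_i=p$, and for each of them $s_i$ has at least $4^{p+1}$ gaps inside $S[p]$. Among all these gaps take one with the least right endpoint, and assign it to an index $i$ which it comes from. Any other available gap meeting it must contain its last point. So each remaining index loses at most one gap, and we can repeat the step.
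\end{proof}

The greedy step above, and the description of nowhere dense sets by matching on intervals below, are standard in the combinatorics of category (see \cite{BJ}).

\begin{thm}\label{main1}
An analytic P-ideal $\mc{I}$ is not density-like iff $\NWD\le_T\mc{I}\oplus\mc{Z}$.
\end{thm}

\begin{proof}
Proof of the ``if'' part: The ideal $\mc{Z}$ is density-like. If $\mc{I}$ is density-like too, then so is $\mc{I}\oplus\mc{Z}$ (pass to a subsequence twice), and Theorem \ref{known}(c) applies.

\smallskip
Proof of the ``only if'' part: Let $\mc{I}=\Exh(\ph)$ fail to be density-like. There are $\eps>0$ and, for each $n\ge1$, a $4^{-n}$-sequence $(a^n_i)_{i\in\om}$ such that the family
\[ \mc{F}_n=\Big\{S\sub\om\colon\ph\Big(\bigcup_{i\in S}a^n_i\Big)\le\eps\Big\} \]
contains only finite sets. This family is closed, by lower semicontinuity.

An {\em $n$-record} is a pair $t=(u,\sigma)$ where $u\sub\om$ is finite, $\min u=n$, and $\sigma\colon[n,\max u)\to2$. Write $c(t)=\max u$. There are at most $4^{p+1}$ $n$-records with $c(t)\le p$.

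To the pairs $(n,m)$ with $1\le n\le m$ assign distinct intervals $Q_{n,m}=[2^k,2^{k+1})$ with $k\ge n4^{m+1}$. Choose sets $R_{n,m}(t)\sub Q_{n,m}$, one for each $n$-record $t$ with $c(t)\le m$, which are independent and have probability $2^{-n}$ in the normalized counting measure on $Q_{n,m}$. (Use disjoint groups of $n$ binary digits.) The union of any $2^n$ of them has probability $1-(1-2^{-n})^{2^n}>1/2$.

\smallskip
\emph{The map.} Let $K\in\NWD$ and $n\ge1$. For each $m$ there is a nonempty binary string $\sigma$ such that no element of $K$ extends $\rho\cat\sigma$ for any $\rho\in2^m$. Hence we can fix an infinite set $M$ with $\min M=n$ and a function $z\colon[n,\infty)\to2$ such that
\begin{equation}\label{e:match}
\text{no element of $K$ agrees with $z$ on a gap of $M$.}
\end{equation}
Put $c_0=n$. For $j<2^n$ let $c_{j+1}\in M$ be least such that $M\cap[c_j,c_{j+1}]$ is $\mc{F}_n$-long; it exists by Lemma \ref{long}(a). Define the $n$-records
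\[ t^n_j(K)=\big(M\cap[n,c_j],\ z\rest[n,c_j)\big)\qquad(j\le2^n). \]
By the minimality of the $c_j$, the record $t^n_j(K)$ determines $j$ and all $t^n_i(K)$ with $i<j$. Let
\[ A^n_K=\bigcup_{j\le2^n}a^n_{c_j},\qquad B^n_K=\bigcup_{j<2^n}\ \bigcup_{c_j\le m<c_{j+1}}R_{n,m}\big(t^n_j(K)\big). \]
Both sets are finite. We have $\ph(A^n_K)\le(2^n+1)4^{-n}$, and $B^n_K$ occupies at most a $2^{-n}$ fraction of each $Q_{n,m}$. Therefore
\[ f(K)=\Big(\bigcup_nA^n_K,\ \bigcup_nB^n_K\Big)\in\mc{I}\times\mc{Z}. \]

\smallskip
\emph{The map is Tukey.} Let $\mc{X}\sub\NWD$ be nonempty and suppose that $f[\mc{X}]$ is bounded by $(A,B)\in\mc{I}\times\mc{Z}$. Put $S_n=\{i\colon a^n_i\sub A\}$. By \eqref{e:atoms}, and since $B\in\mc{Z}$, all large $n$ satisfy
\[ S_n\in\mc{F}_n\qquad\text{and}\qquad|B\cap Q_{n,m}|<|Q_{n,m}|/2\ \text{ for every }m\ge n. \]
Fix such an $n$ and put $L=2^n$. The records $t^n_j(K)$, for $K\in\mc{X}$ and $j\le L$, form a tree under extension. It has one root, and all its leaves are on level $L$. It is finite, because $c(t)\in S_n$ for each of its nodes $t$.

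Mark all the leaves. Going towards the root, mark a node if at least two of its children are marked.

\begin{claim}
The root is not marked.
\end{claim}

This is the classical pebbling argument for binary trees (see \cite{PH}). If the root is marked, then our tree includes a full binary tree of height $L$. Let $t_L$ be a leaf of this binary tree with $c(t_L)$ least, let $t_0,\dots,t_L$ be the path leading to it, and put $m=c(t_L)-1$. For $j<L$ choose a leaf $u_j$ of the binary tree which extends $t_j$ but not $t_{j+1}$. Then $c(t_j)\le m<c(u_j)$. Let $v_j$ be the last node on the path to $u_j$ with $c(v_j)\le m$. It extends $t_j$ but not $t_{j+1}$, so $v_0,\dots,v_{L-1}$ are distinct. By the definition of $f$, each $R_{n,m}(v_j)$ is included in $B$. Thus $B$ occupies more than half of $Q_{n,m}$, a contradiction. The claim is proved.

\smallskip
Let $C$ consist of the first marked nodes on the paths from the root to the leaves. Every $t\in C$ has an unmarked parent $t^-$. An unmarked node has at most one marked child, so $t\mapsto t^-$ is injective on $C$. For $t=(u_t,\sigma_t)\in C$ the set $s_t=u_t\cap[c(t^-),c(t)]$ is $\mc{F}_n$-long, and $\min s_t=c(t^-)\in S_n$. By injectivity, at most $4^{p+1}$ nodes $t\in C$ have $\min s_t\le p$. Lemma \ref{long}(b) gives pairwise disjoint gaps $J_t$ of the sets $s_t$. So
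\[ \pi_n=\bigcup_{t\in C}\sigma_t\rest J_t \]
is a finite partial function from $[n,\infty)$ to $2$. For each $K\in\mc{X}$ some $t^n_j(K)$ belongs to $C$, and then by \eqref{e:match} no element of $K$ extends $\pi_n$.

We have found such a $\pi_n$ for all large $n$. Every basic open subset of $2^\om$ is compatible with $\pi_n$ for large $n$, so $\bigcup\mc{X}$ is nowhere dense. Hence $\mc{X}$ is bounded in $\NWD$.
\end{proof}

\begin{cor}\label{aboveZ}
If $\mc{I}$ is an analytic P-ideal and $\mc{Z}\le_T\mc{I}$, then $\NWD\le_T\mc{I}$ iff $\mc{I}$ is not density-like.
\end{cor}

\section{Representability in $c_0$}\label{c0}

Suppose that $\mc{I}^X_h$ is not summable-like, and write $\ph=\ph_h$. We can fix $\de_0>0$ such that
\begin{equation}\label{e:d0}
\parbox{0.82\textwidth}{every sequence of pairwise disjoint finite sets of submeasure $\le\de_0$ has, for each $k$, some $k$ terms whose union has submeasure $<1$.}
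\end{equation}
The next lemma lets us replace small sets of integers by block vectors.

\begin{lem}\label{block}
If $F_i$ are finite sets with $\ph(F_i)\le\de_0$ and $\min F_i\to\infty$, then $s_h(F_i)\to0$ weakly. Consequently, if $X$ is $c_0$ or $T^*$, then for all $m$ and $\eta>0$ there is $N$ such that $\|P_{[1,m)}s_h(F)\|<\eta$ for every finite $F\sub\om\setminus N$ with $\ph(F)\le\de_0$.
\end{lem}

\begin{proof}
Otherwise, after passing to a subsequence, the $F_i$ are pairwise disjoint and $x^*(s_h(F_i))\ge c>0$ for some functional $x^*$ of norm one. Then the union of any $k$ terms has submeasure at least $kc$, contrary to \eqref{e:d0}. The second statement follows because $P_{[1,m)}$ has finite rank.
\end{proof}

The case $X=c_0$ of the following proposition is close in spirit to the results on $c_0$ in \cite{BFP}.

\begin{prop}\label{dich}
Let $X$ be $c_0$, or a Banach space with no spreading model equivalent to the unit vector basis of $c_0$. Then every ideal representable in $X$ is summable-like or density-like.
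\end{prop}

\begin{proof}
Suppose that $\mc{I}^X_h$ is not summable-like. Let $\eps>0$, and let $(a_i)$ be a $\de$-sequence, where $\de=\min\{\de_0,\eps/2\}$.

Let $X=c_0$. By Lemma \ref{block} we can pass to a subsequence and find intervals $J_0<J_1<\dots$ such that $\|s_h(F)-P_{J_i}s_h(F)\|<2^{-i-3}\eps$ for all $F\sub a_i$. Then $\ph(\bigcup_ia_i)\le\de+\eps/4<\eps$.

In the other case it suffices to show that $\ph(a_i)\to0$. If not, then along a subsequence there are $F_i\sub a_i$ such that $(s_h(F_i))$ is seminormalized. It is weakly null by Lemma \ref{block}. By the Brunel--Sucheston theorem, a further subsequence generates an unconditional spreading model $(v_i)$ (see \cite{BL}). Applying \eqref{e:d0} to the tails of this subsequence, we get $\|v_1+\dots+v_k\|\le1$ for all $k$. So $(v_i)$ is equivalent to the basis of $c_0$, a contradiction.
\end{proof}

By Theorem \ref{known} and Fact \ref{top} we obtain the following.

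\begin{cor}\label{c0cor}
If $\mc{I}$ is representable in a space as in Proposition \ref{dich}, then $\NWD\le_T\mc{I}$ iff $\mc{I}$ is not density-like iff $\mc{I}\equiv_T\Isum$.
\end{cor}

\section{Representability in $T^*$}\label{tsirelson}

The dichotomy of Proposition \ref{dich} fails in $T^*$, by Example \ref{exa}. Still, we have the following.

\begin{thm}\label{main2}
If $\mc{I}$ is representable in $T^*$, then $\NWD\le_T\mc{I}$ iff $\mc{I}\equiv_T\Isum$.
\end{thm}

A Tukey map will give us a tree of small sets, and we will contradict it by finding a binary subtree whose sets have union in $\mc{I}$. We have to bound a sum over a whole binary tree, knowing only that the sum along each branch is small. To do this we give the vectors on each branch addresses, and we construct the nodes with equal addresses at the same time, so that \eqref{e:adm} applies to them.

\medskip
\textbf{Addresses.} Finite sequences of integers are ordered lexicographically, a sequence preceding its proper extensions. For $q\ge1$ put
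\[ \nu(q)=q2^{q+1},\qquad\kappa(q)=3\nu(q)+2. \]
Given positive integers $d_1,d_2,\dots$ and integers $1=q_0<q_1<\dots$, we define {\em addresses} $\al_k\in\om^{d_k}$ by recursion. Let $\al_1$ consist of zeros. If $\ga$ is a proper initial segment of an address defined so far, put $q(\ga)=q_{i-1}$, where $\al_i$ is the first address properly extending $\ga$. To define $\al_{k+1}$, take the largest $l<\min\{d_k,d_{k+1}\}$ such that
\begin{equation}\label{e:rule}
\al_k(l)+1<\kappa\big(q(\al_k\rest l)\big).
\end{equation}
Then $\al_{k+1}$ is $\al_k\rest l$, followed by $\al_k(l)+1$, followed by zeros. If there is no such $l$, the recursion stops. The following properties are immediate:
\begin{itemize}
\item[(a1)] $\al_{k+1}$ depends only on $d_1,\dots,d_{k+1}$ and $q_0,\dots,q_k$;
\item[(a2)] the addresses are strictly increasing;
\item[(a3)] the addresses properly extending $\ga$ are consecutive, and their entries at the place $|\ga|$ begin with $0$, increase by at most $1$ at each step, and stay below $\kappa(q(\ga))$.
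\end{itemize}

The proof of the next lemma uses the familiar estimate for rapidly increasing sequences of $\ell_1$-averages (cf.\ \cite{Sch}).

\begin{lem}\label{address}
Let $x_1,\dots,x_r\in T^*$ be supported in finite intervals $1<J_1<\dots<J_r$, and put $q_k=\max J_k$. Suppose that $\|x_k\|>2^{-d_k}$ for $k\le r$ and that $x=x_1+\dots+x_r$ has norm at most $1/8$. Then $\al_1,\dots,\al_{r+1}$ are defined, for any value of $d_{r+1}$.
\end{lem}

\begin{proof}
By induction we may assume that $r\ge1$ and that $\al_1,\dots,\al_r$ are defined. Below, ``address'' means one of these. Call $\ga$ {\em full} if some address properly extends $\ga$ and has the entry $\kappa(q(\ga))-1$ at the place $|\ga|$. If $\al_{r+1}$ is undefined, then \eqref{e:rule} fails for $l=0$, so $\emptyset$ is full.

For $y\in T$ let $|y|_q$ be the supremum of $\sum_{l\le q}\|P_{E_l}y\|$ over all intervals $E_1<\dots<E_q$. Thus $\|y\|\le|y|_q$. Put $\Theta(q)=\prod_{i\ge q}(1+2^{-i})$ and note that $\Theta(1)<3$.

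\begin{claim}
If $\ga$ is full and $q=q(\ga)$, then there is $y\in T$, supported in the union of those $J_k$ for which $\al_k$ properly extends $\ga$, such that $|y|_q\le\Theta(q)$ and $x(y)\ge2^{-|\ga|-1}$.
\end{claim}

For $\ga=\emptyset$ the claim would give $\|x\|\ge1/6$, so it implies the lemma. We prove it by downward induction on $|\ga|$. Put $\nu=\nu(q)$.

Let $1\le n\le3\nu$. By (a3) there is $k$ such that $\al_k$ extends $\ga\cat n$ and $\al_{k+1}$ extends $\ga\cat(n+1)$. In this step $l=|\ga|$. If both $d_k$ and $d_{k+1}$ exceed $|\ga|+1$, then $\ga\cat n$ is full, by the maximality of $l$. Otherwise one of $\ga\cat n$, $\ga\cat(n+1)$ is an address. An address accounts for at most two values of $n$, so one of the following cases holds.

\smallskip
1. At least $\nu$ of the sequences $\ga\cat n$ are addresses. For $\nu$ such addresses $\al_k$ take norm one vectors $y_k\in T$ supported in $J_k$ with $x(y_k)=\|x_k\|>2^{-|\ga|-1}$. Let $y$ be their average. If $E_1<\dots<E_q$ are intervals, then there are at most $\nu+q$ pairs $(l,k)$ such that $E_l$ meets $J_k$. Hence $|y|_q\le1+q/\nu\le\Theta(q)$.

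\smallskip
2. There are $1\le n_1<\dots<n_\nu$ such that each $\ga\cat n_i$ is full. Let $y_i$ be the vector given by the claim for $\ga\cat n_i$, and put $p_i=q(\ga\cat n_i)$ and $\theta=\Theta(q+1)$. The $y_i$ have successive supports, and $p_i\ge\max\supp y_{i-1}$ for $i>1$. Since $n_i\ge1$, we have $p_i>q$, and so $|y_i|_{p_i}\le\theta$.

We check that a sum $v$ of $m\ge1$ consecutive vectors $y_i$ satisfies
\begin{equation}\label{e:ris}
\|v\|\le\theta(m+1)/2.
\end{equation}
Clearly $\|v\|_\infty\le\theta$. Let $k\le E_1<\dots<E_k$ be intervals, and let $y_{i_0}$ be the first summand with $\max\supp y_{i_0}\ge\min E_1$ (if there is none, all $P_{E_l}v$ vanish). By the definition of the norm, $\sum_l\|P_{E_l}y_{i_0}\|\le2\theta$. For $i>i_0$ we have $k\le p_i$, and so $\sum_l\|P_{E_l}y_i\|\le\theta$. Thus $\sum_l\|P_{E_l}v\|\le\theta(m+1)$, which proves \eqref{e:ris}.

Put $y=\frac2\nu(y_1+\dots+y_\nu)$. Then $x(y)\ge2^{-|\ga|-1}$. Let $E_1<\dots<E_q$ be intervals, and suppose that $E_l$ meets the supports of $m_l$ vectors $y_i$. Then $\sum_lm_l\le\nu+q$. By \eqref{e:ris} and unconditionality,
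\[ \sum_{l\le q}\|P_{E_l}y\|\le\frac\theta\nu\sum_{l\le q}(m_l+1)\le\theta\Big(1+\frac{2q}\nu\Big)=\Theta(q).\qedhere \]
\end{proof}

\textbf{Binary forests.} For the rest of this section let $\mc{I}=\mc{I}^{T^*}_h$ be an ideal which is not summable-like, let $\ph=\ph_h$, and let $\de_0$ be as in \eqref{e:d0}. Replacing the zero terms of $h$ by an absolutely summable sequence of nonzero vectors does not change $\mc{I}$, so we assume that $\ph(\{m\})>0$ for all $m$.

Fix a nonprincipal ultrafilter $\mc{U}$ on $\om$. The symbol $\lim_i$ will denote the limit along $\mc{U}$, taken pointwise in the case of sets. By lower semicontinuity, $\ph(\lim_iA_i)\le\sup_i\ph(A_i)$.

A {\em front} is an antichain in $\om^{<\om}$ which meets every infinite branch. For fronts, $\mbb{F}<\mbb{G}$ means that each element of $\mbb{G}$ properly extends an element of $\mbb{F}$. Let $R\sub\mbb{F}$ be finite. A {\em binary forest from $R$ to $\mbb{G}$} is a set of nodes obtained by starting with $R$ and adding two children to each leaf outside $\mbb{G}$, until all the leaves are in $\mbb{G}$. By K\H{o}nig's lemma this takes finitely many steps, whatever choices are made.

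\begin{lem}\label{forest}
Let $\mbb{F}<\mbb{G}$ be fronts, let $R\sub\mbb{F}$ be finite, and let $0<\de\le\de_0$. Suppose that sets $A_t\sub\om$ are given for all nodes $t$ between $R$ and $\mbb{G}$ (inclusive), and that
\begin{itemize}
\item[(i)] $\ph(A_t)\le\de$ for $t\notin R$;
\item[(ii)] $\lim_iA_{t\cat i}\sub A_t$ for $t\in R$, and $\lim_iA_{t\cat i}=A_t$ for $t\notin R\cup\mbb{G}$.
\end{itemize}
Then there is a binary forest $B$ from $R$ to $\mbb{G}$ such that
\[ \ph\Big(\bigcup_{t\in B}A_t\setminus\bigcup_{t\in R}A_t\Big)\le130\de. \]
\end{lem}

\begin{proof}
Put $\Delta=16\de$. For $t\notin\mbb{G}$ let $D_{t\cat i}=A_{t\cat i}\setminus A_t$ and $w(t)=\lim_i\ph(D_{t\cat i})\le\de$. By (ii), $\lim_iD_{t\cat i}=\emptyset$. If $w(t)>0$, let $d(t)$ be the positive integer such that
\[ 2^{-d(t)}\Delta<w(t)\le2^{1-d(t)}\Delta. \]
Call the children of $t$ {\em heavy} if $w(t)>0$, and {\em light} otherwise. It suffices to find $B$ with $\ph(\bigcup_{u\in B\setminus R}D_u)\le130\de$.

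\smallskip
\emph{Adding one node.} Suppose that the $r$th new node ($r\ge1$) is to be a child $u$ of $t$. Put $\eta_u=2^{-r}\de$. We choose $u$ together with a finite set $G_u\sub D_u$, disjoint from all the earlier sets $G_v$, such that
\begin{itemize}
\item[(1)] $\ph(D_u\setminus G_u)<\eta_u$;
\item[(2)] $G_v\sub A_u$ for every new node $v$ on the path to $u$.
\end{itemize}
By induction and (ii), condition (2) holds for $u=t\cat i$ for $\mc{U}$-almost all $i$. So if $w(t)=0$, we can choose $u$ with $G_u=\emptyset$.

If $w(t)>0$, we also choose a finite interval $J_u$, with any prescribed left endpoint $m$, and a set $F_u\sub G_u$ such that
\begin{itemize}
\item[(3)] $\|s_h(F)-P_{J_u}s_h(F)\|<\eta_u$ for all $F\sub G_u$;
\item[(4)] $\|P_{J_u}s_h(F_u)\|>2^{-d(t)}\Delta$ and $\ph(G_u)<2^{2-d(t)}\Delta$.
\end{itemize}
To do this, take $0<\eta<\eta_u$ with $2^{-d(t)}\Delta+\eta<w(t)$, and let $N$ be given by Lemma \ref{block} for $m$ and $\eta/2$. For $\mc{U}$-almost all $i$ the set $D_{t\cat i}$ misses $N$ and all the earlier $G_v$, and its submeasure lies strictly between $2^{-d(t)}\Delta+\eta$ and $2^{2-d(t)}\Delta$. Pick such an $i$, not used before for $t$, which also satisfies (2). By \eqref{e:BP} we have $D_u\in\mc{I}$. So a large finite $G_u\sub D_u$ satisfies (1) and $\ph(G_u)>2^{-d(t)}\Delta+\eta$. Choose $F_u\sub G_u$ with $\|s_h(F_u)\|=\ph(G_u)$. Finally take $\max J_u$ so large that the part of $s_h(F)$ beyond it has norm $<\eta/2$ for all $F\sub G_u$. Then (3) and (4) hold.

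\smallskip
\emph{The order of construction.} Let $t\notin\mbb{G}$ be a current leaf with $w(t)>0$. Let $v_1,\dots,v_k$ be the heavy new nodes on the path to $t$, including $t$ itself if it is one. The intervals will be chosen from left to right, so $1<J_{v_1}<\dots<J_{v_k}$. Put $x_j=\Delta^{-1}P_{J_{v_j}}s_h(F_{v_j})$. By (i), (2) and (3),
\[ \|x_1+\dots+x_k\|\le(\de+\de)/\Delta=1/8. \]
Let $d_j$ be the value of $d$ at the parent of $v_j$, and let $d_{k+1}=d(t)$. By (4), Lemma \ref{address} applies. Write $\al(t)=\al_{k+1}$; this will be the {\em address} of both children of $t$. By (a1), $\al_j$ is the address given earlier to $v_j$.

We repeat the following until all the leaves are in $\mbb{G}$. If some leaf $t\notin\mbb{G}$ has $w(t)=0$, give it two children. Otherwise let $\beta$ be the least of the addresses $\al(t)$ of the leaves $t\notin\mbb{G}$, and give two children to every such leaf with $\al(t)=\beta$. These children form a {\em batch}, and they are added one by one. For each of them we require that
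\begin{itemize}
\item[(5)] $\min J_u$ exceeds both the size of the batch and $2\kappa(q)$, where $q$ is the largest endpoint of an interval chosen so far ($q=1$ if there is none).
\end{itemize}
By (a2) and the minimality of $\beta$, the addresses of consecutive batches are strictly increasing. Let $B$ be the resulting forest.

\smallskip
\emph{The estimate.} Fix $F\sub\bigcup_uG_u$, and put $z_u=P_{J_u}s_h(F\cap G_u)$ for heavy $u$. For a finite sequence $\ga$, let $y_\ga$ be the sum of the $z_u$ with address $\ga$. Let $Y_\ga$ be the sum of the $z_u$ whose addresses properly extend $\ga$. By (4), (5) and \eqref{e:adm},
\[ \|y_\ga\|\le2^{3-|\ga|}\Delta. \]
We show by downward induction on $|\ga|$ that also $\|Y_\ga\|\le2^{3-|\ga|}\Delta$. We may assume that some address properly extends $\ga$. Then
\begin{equation}\label{e:dec}
Y_\ga=y_{\ga\cat0}+Y_{\ga\cat0}+y_{\ga\cat1}+Y_{\ga\cat1}+\dots,
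\end{equation}
and the nonzero terms have successive supports, because the batches come in lexicographic order.

Let $q$ be the largest endpoint chosen before the first batch whose address properly extends $\ga$ (or $q=1$). Suppose that the address of a node $u$ extends $\ga\cat n$. By (a3) we have $n<\kappa(q(\ga))$, where $q(\ga)$ is computed along the path to $u$. Either $q(\ga)=1$, or $q(\ga)=\max J_v$ for a node $v$ whose address precedes all the proper extensions of $\ga$. In both cases $q(\ga)\le q$. So \eqref{e:dec} has at most $2\kappa(q)$ nonzero terms, and by (5) they are supported beyond $2\kappa(q)$. Each term has norm at most $2^{2-|\ga|}\Delta$, and \eqref{e:adm} completes the induction.

In particular $\|Y_\emptyset\|\le8\Delta=128\de$. By (3), $\|s_h(F)\|\le129\de$. Hence $\ph(\bigcup_uG_u)\le129\de$, and by (1) we get $\ph(\bigcup_uD_u)\le130\de$.
\end{proof}

\textbf{From a Tukey map to a tree.} Fix a map $f\colon\NWD\to\mc{I}$. Let $V\sub2^\om$ be clopen, let $b\sub\om$ be finite, and let $0<\de\le\infty$. Say that $(V,b,\de)$ is {\em controlled} if every $K\in\NWD$ included in $V$ is included in some $K'\in\NWD$ with $\ph(f(K')\setminus b)<\de$. The following diagonal argument is of the kind used in \cite{ST} and \cite{Ma}.

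\begin{lem}\label{control}
Suppose that $(V,b,\de)$ is controlled, $\eta>0$, and $V\supseteq W_0\supseteq W_1\supseteq\dots$ are clopen sets with nowhere dense intersection. Then $(W_i,b\cup a,\eta)$ is controlled for some $i$ and some finite $a$ with $\ph(a)<\de$.
\end{lem}

\begin{proof}
List the finite sets of submeasure $<\de$ as $a_0,a_1,\dots$, allowing repetitions. If the lemma fails, let $K_i\sub W_i$ witness that $(W_i,b\cup a_i,\eta)$ is not controlled. The set $\bigcap_iW_i\cup\bigcup_iK_i$ is closed and meager, hence nowhere dense. So it is included in some $K'\in\NWD$ with $\ph(f(K')\setminus b)<\de$. As $f(K')\in\Exh(\ph)$, there is $i$ such that $a_i\sub f(K')\setminus b$ and $\ph(f(K')\setminus(b\cup a_i))<\eta$. This contradicts the choice of $K_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{known}(b) and Fact \ref{top}, it suffices to show that if $\mc{I}$ is not summable-like, then no $f\colon\NWD\to\mc{I}$ is a Tukey map. Put $\de_j=2^{-j}\de_0$.

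The triple $(2^\om,\emptyset,\infty)$ is controlled. Applying Lemma \ref{control} to clopen sets shrinking to a point, we get a controlled triple $(V_\emptyset,b_\emptyset,\de_1)$ with $V_\emptyset\ne\emptyset$.

We define nonempty clopen sets $V_t$ for $t\in\om^{<\om}$. Given $V_t$, choose pairwise disjoint clopen sets $U_{t,i}\sub V_t$ ($i\in\om$), each of which meets every cylinder of length $|t|$ that meets $V_t$. Put $V_{t\cat i}=V_t\setminus U_{t,i}$. Then $\bigcap_nV_{x\upharpoonright n}$ is nowhere dense for every $x\in\om^\om$, and
\begin{equation}\label{e:cover}
V_{t\cat i}\cup V_{t\cat i'}=V_t\qquad\text{whenever }i\ne i'.
\end{equation}

Next we define fronts $\{\emptyset\}=\mbb{F}_0<\mbb{F}_1<\dots$ and finite sets $b_s$ such that $(V_s,b_s,\de_{j+1})$ is controlled for $s\in\mbb{F}_j$. Given $t\in\mbb{F}_{j-1}$, put into $\mbb{F}_j$ the minimal proper extensions $s$ of $t$ for which there is a finite set $a_s$ such that
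\[ \ph(a_s)<\de_j\quad\text{and}\quad(V_s,\,b_t\cup a_s,\,\de_{j+1})\text{ is controlled}. \]
Fix such an $a_s$ and let $b_s=b_t\cup a_s$. By Lemma \ref{control} every branch through $t$ contains such an $s$, so $\mbb{F}_j$ is a front.

For $j\ge1$ let $A^j_t=a_t$ if $t\in\mbb{F}_j$, and let $A^j_t=\emptyset$ if $t$ lies strictly above $\mbb{F}_j$. Below $\mbb{F}_j$ define $A^j_t=\lim_iA^j_{t\cat i}$ by well-founded recursion. Thus $\ph(A^j_t)\le\de_j$ for all $t$. Put $A_t=\bigcup_{j\ge1}A^j_t$.

A number $m$ can belong to $A^j_t$ only if $\de_j\ge\ph(\{m\})$, and this leaves finitely many $j$, independently of $t$. So the union over $j$ commutes with the limit over $i$. It follows that $\lim_iA_{t\cat i}\sub A_t$ for all $t$, with equality if $t$ lies on none of the fronts. Moreover $\ph(A_\emptyset)\le\de_0$, and $\ph(A_t)\le2\de_j\le\de_0$ for $t$ strictly above $\mbb{F}_{j-1}$.

Apply Lemma \ref{forest} for $j=1,2,\dots$ to the fronts $\mbb{F}_{j-1}<\mbb{F}_j$ with $\de=2\de_j$. Start with $R=\{\emptyset\}$, and then let $R$ be the set of leaves of the previous forest. The forests together form an infinite binary tree $B$, and the set $A=b_\emptyset\cup\bigcup_{t\in B}A_t$ has finite submeasure. Note that $b_s\sub A$ for all $s\in B\cap\mbb{F}_j$.

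Let $\{p_j\colon j\in\om\}$ be dense in $V_\emptyset$. By \eqref{e:cover}, the sets $V_s$ with $s\in B\cap\mbb{F}_j$ cover $V_\emptyset$. So $p_j\in V_s$ for one such $s$. As $(V_s,b_s,\de_{j+1})$ is controlled, there is $K_j\in\NWD$ with $p_j\in K_j$ and $\ph(f(K_j)\setminus A)<\de_{j+1}$. The set $\bigcup_jf(K_j)$ has finite submeasure, so it belongs to $\mc{I}$ by \eqref{e:BP}. But $\bigcup_jK_j$ is dense in $V_\emptyset$. Hence $f$ is not a Tukey map.
\end{proof}

\section{Representability in $c_0\oplus T^*$}\label{sum}

We can now answer questions (A) and (B). Let $\mc{T}$ be as in Example \ref{exa}.

\begin{thm}\label{answer}$ $
\begin{itemize}
\item[(a)] The ideal $\mc{Z}\oplus\mc{T}$ is a tall analytic P-ideal representable in $c_0\oplus T^*$, and
\[ \NWD<_T\mc{Z}\oplus\mc{T}<_T\Isum. \]
\item[(b)] The tall $F_\sigma$ P-ideal $\mc{T}$ is not density-like, and $\NWD\not\le_T\mc{T}$.
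\end{itemize}
\end{thm}

\begin{proof}
(a): The ideal $\mc{Z}$ is representable in $c_0$ by \cite{BFP}. Placing the two series in the two summands gives a representation of $\mc{Z}\oplus\mc{T}$. Since $\mc{T}$ is not density-like, Theorem \ref{main1} gives $\NWD\le_T\mc{Z}\oplus\mc{T}$. This is strict because $\mc{Z}\not\le_T\NWD$.

Given $k$ and a $\de$-sequence for $\mc{Z}\oplus\mc{T}$, choose $k$ terms such that no interval $[2^n,2^{n+1})$ meets two of their $\mc{Z}$-parts, and their nonempty $\mc{T}$-parts are successive and lie beyond $k$. By \eqref{e:adm} their union has submeasure $<2\de$. So $\mc{Z}\oplus\mc{T}$ is not summable-like, and it is strictly below $\Isum$ by Theorem \ref{known}(a) and Fact \ref{top}.

(b): This follows from Example \ref{exa}, Fact \ref{top} and Theorem \ref{main2}.
\end{proof}

\begin{cor}
$\NWD$ is Tukey reducible to the product $\mc{Z}\times\mc{T}$ but to neither of its factors. In particular, $\mc{Z}$ and $\mc{T}$ are Tukey incomparable.
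\end{cor}

\section{Some related questions}\label{questions}

\textbf{Ideals which are not above $\mc{Z}$.} Corollary \ref{aboveZ}, Corollary \ref{c0cor} and Theorem \ref{main2} decide when $\NWD\le_T\mc{I}$ in three classes of ideals. By Theorem \ref{answer}, a criterion valid for all analytic P-ideals has to be strictly weaker than being summable-like and strictly stronger than not being density-like.

\begin{que}
Is there a simple condition on $\ph$ equivalent to $\NWD\le_T\Exh(\ph)$?
\end{que}

\textbf{Spaces without $c_0$.} The sets $B^n_K$ in the proof of Theorem \ref{main1} spread over arbitrarily many dyadic intervals. They are small only because $\mc{Z}$ is represented in the supremum norm.

\begin{que}
Does some reflexive space represent an ideal strictly between $\NWD$ and $\Isum$?
\end{que}

\textbf{Minimal upper bounds.} Theorem \ref{main1} provides an upper bound $\mc{I}\oplus\mc{Z}$ of $\NWD$ for every analytic P-ideal $\mc{I}$ which is not density-like.

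\begin{que}
Is there a Tukey minimal element among the analytic P-ideals above $\NWD$?
\end{que}

\end{document}
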